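\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Compatible systems with infinite ramification]{On compatible systems of Galois representations with infinite ramification}
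\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a representation $\Gal(\overline{\Q}/\Q)\to\GL_2(\Zh)$ with open image whose restriction to the decomposition group at every prime $p$ is the Tate module of a semistable elliptic curve over $\Q_p$, the reduction being multiplicative for infinitely many $p$. Its $\ell$-adic components, taken for all primes $\ell$, are irreducible, pure and de Rham, they are compatible at every prime, and they are infinitely ramified. Thus the question of Khare and Rajan whether compatibility forces finite ramification has a negative answer even for full, strictly compatible systems. The earlier examples of Khare, Larsen and Ramakrishna involved two primes $\ell$ and compatibility on a set of density one. The Frobenius angles of our systems can be prescribed asymptotically. As an application, we obtain sections of the fundamental group of Siegel modular varieties that come from a point at every place but not from a global point.
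\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Our purpose is to show that a compatible system of $\ell$-adic Galois representations can be ramified at infinitely many primes, and to draw some consequences for local-global questions on modular varieties. Finiteness of ramification is customarily included in the definition of a compatible system (cf.\ \cite[Ch.~I]{Se1}). We prove that it does not follow from the remaining conditions, even when these are imposed for {\it every} $\ell$ and at {\it every} place.

Let $G=\Gal(\overline{\Q}/\Q)$. Kummer theory easily produces non-semisimple $\ell$-adic representations of $G$ that ramify at infinitely many primes. The first irreducible examples were found by Ramakrishna \cite{Ram}. Khare and Rajan \cite{KR} then proved that the ramified primes of a semisimple representation always have density zero. They observed that one can therefore speak of compatible systems without assuming finite ramification, and asked whether compatibility, already for two primes $\ell\neq\ell'$, forces the ramification to be finite \cite[Question~1]{KR}. Khare, Larsen and Ramakrishna \cite{KLR} showed that almost any pair of two-dimensional representations modulo $\ell$ and $\ell'$ has infinitely ramified lifts that are compatible on a set of primes of density one. This settles the question for a pair of representations, with compatibility understood in that sense.

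To our knowledge, the question remained open for full systems, and indeed for systems indexed by any infinite set of primes $\ell$. There is a reason why lifting arguments stop at finitely many $\ell$. They start from residual representations given in advance, but the residual representations for infinitely many $\ell$ already determine the integral traces of Frobenius, so no freedom is left. The residual representations themselves must therefore be constructed. They have nonsolvable image, their behavior is prescribed at more and more primes, and they may ramify only at primes where all the representations constructed earlier allow it.

We will carry out such a construction, and obtain systems that cannot be distinguished from the Tate module of an elliptic curve at any single place. For a place $v$ of $\Q$, we let $G_v\subset G$ denote a decomposition group.

\begin{definition}\label{D:le}
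A continuous homomorphism $\rho\colon G\to\GL_2(\Zh)$ is {\it locally elliptic} if for every place $v$ of $\Q$ there exist an elliptic curve $E_v$ over $\Q_v$ and a $G_v$-equivariant isomorphism of $\Zh^2$ onto the Tate module $T(E_v)$ that takes the determinant form to the Weil pairing.
\end{definition}

For such a $\rho$, we let $\Sigma(\rho)$ denote the set of primes $p$ for which $E_p$ has bad reduction, and for $p\notin\Sigma(\rho)$ we let $a_p(\rho)\in\Z$ denote the trace of Frobenius of $E_p$. Both depend only on $\rho$. If $\rho$ has open image and $\Sigma(\rho)$ is finite, then Serre's modularity conjecture implies that $\rho$ comes from an elliptic curve over $\Q$; see Helm and Voloch \cite{HV}, and also \cite{GL2}. Our main result shows that the finiteness assumption cannot be dropped.

\begin{thm}\label{T:A}
Let $(x_p)$ be any family of real numbers in $[-2,2]$ indexed by the primes. There exists a locally elliptic representation $\rho\colon G\to\GL_2(\Zh)$ with open image such that
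\begin{enumerate}
\item[{\rm (i)}] all the curves $E_p$ are semistable, and $\Sigma(\rho)$ is an infinite set of density zero;
\item[{\rm (ii)}] $a_p(\rho)/\sqrt{p}-x_p\to0$ as $p\to\infty$ outside $\Sigma(\rho)$, and $a_p(\rho)=0$ for only finitely many $p$.
\end{enumerate}
\end{thm}

Passing to $\ell$-adic components and symmetric powers, we obtain the following.

\begin{cor}\label{C:1}
For every number field $K$ and every $n\geq2$ there exist continuous absolutely irreducible representations $\varrho_\ell\colon\Gal(\overline{K}/K)\to\GL_n(\Q_\ell)$, one for each prime $\ell$, such that
\begin{enumerate}
\item[{\rm (i)}] $\varrho_\ell$ is semistable at the places above $\ell$, with Hodge--Tate weights $0,1,\ldots,n-1$;
\item[{\rm (ii)}] for every finite place $w$ of $K$, the Weil--Deligne representation of $\varrho_\ell$ at $w$ is pure, defined over $\Q$, and independent of $\ell$, the residue characteristic of $w$ being included;
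\item[{\rm (iii)}] there are infinitely many places of $K$ at which all the $\varrho_\ell$ are ramified.
\end{enumerate}
\end{cor}

The restriction $n\geq2$ is necessary, since $\ell$-adic characters are finitely ramified \cite[Corollary~3]{KR}. In view of (iii), none of the $\varrho_\ell$ occurs in the cohomology of a variety over $K$. Furthermore, these systems need not have any of the analytic properties expected of motivic ones.

\begin{cor}\label{C:2}
Every Borel probability measure on $[-2,2]$ is the limiting distribution of the numbers $a_p(\rho)/\sqrt p$ for some locally elliptic $\rho$ with open image. There is also such a $\rho$ whose $L$-function, defined by the usual Euler product for $\mathrm{Re}\,s>3/2$, has no meromorphic continuation to any neighborhood of $s=3/2$.
\end{cor}

For a single $\ell$, infinitely ramified representations that violate the Sato--Tate law were constructed by Pande \cite{Pan} and Miller \cite{Mil} using the method of \cite{KLR}.

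The representation $\rho$ is obtained as a limit of representations modulo $N$, and two different techniques are used to increase $N$. To add a new prime $\ell$ to $N$, we take the $\ell$-power torsion of an auxiliary elliptic curve over $\Q$. The bad primes of this curve are controlled by a theorem of Matthiesen \cite{Mat} from additive combinatorics, in the form given to it by Harpaz and Wittenberg \cite{HW}. To raise the exponent of a prime already dividing $N$, we use Galois cohomology. Here we play two auxiliary primes against each other. This idea goes back to the proof of Shafarevich's theorem on solvable groups (cf.\ \cite[Ch.~IX]{NSW}), and it was developed into the ``doubling method'' in \cite{KLR}, \cite{HR} and \cite{FKP}. As in \cite{FKP}, we allow ourselves to change the last few $\ell$-adic digits of the representation being lifted. We show that all obstructions are annihilated by a power of $\ell$ that does not depend on $N$, which lets us treat all primes $\ell$, including $2$ and $3$, in the same way.

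\vskip4pt

Representations of the kind we consider arise naturally in connection with Grothendieck's section conjecture. Stix \cite{Stix} attached such systems to locally geometric sections of the fundamental group of a curve, and used them to show that a noncuspidal birational section degenerates only at a set of places of density zero. Theorem \ref{T:A} shows that the local properties of one such system do not suffice to replace ``density zero'' with ``finite.'' It also has the following geometric consequences. For $N\geq3$, we let $X_\rho(N)$ denote the twist of the projective modular curve $X(N)$ associated with $\rho$ (see \S\ref{S:B}). We let $\mathcal{A}_{g,n}$ denote the moduli space of principally polarized abelian varieties of dimension $g$ with symplectic level $n$ structure.

\begin{thm}\label{T:B}
Let $\rho$ be as in Theorem {\rm\ref{T:A}}.
\begin{enumerate}
\item[{\rm (i)}] The set $\varprojlim_N X_\rho(N)(\Q_v)$ is nonempty for every place $v$, but $X_\rho(N)(\Q)=\varnothing$ for all sufficiently divisible $N$.
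\item[{\rm (ii)}] Let $g\geq2$ and $n\geq3$, and let $K$ be a number field over which $\rho$ becomes trivial modulo $n$. Then the map $\pi_1(\mathcal{A}_{g,n}/K)\to\Gal(\overline K/K)$ has a section that comes from a $K_w$-point for every place $w$ of $K$ but does not come from a $K$-point.
\end{enumerate}
\end{thm}

Part (ii) should be compared with the work of Patrikis, Voloch and Zarhin \cite{PVZ}. Assuming standard conjectures on motives, they obtained a positive result for locally geometric sections whose local points are integral almost everywhere.

In \S\ref{S:approx} we describe the local elliptic curves to be used and formulate the inductive step, Theorem \ref{T:1}. Its first part is proved in \S\ref{S:new}. The second part is proved in \S\ref{S:lift}, and rests on a statement in Galois cohomology established in \S\ref{S:coh}. We pass to the limit and derive Theorem \ref{T:A} and its corollaries in \S\ref{S:A}, and we prove Theorem \ref{T:B} in \S\ref{S:B}.

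\vskip4pt

\noindent\textbf{Notations and conventions.} All representations and cochains are continuous. We fix embeddings $\overline{\Q}\hookrightarrow\overline{\Q}_v$ and a generator of $\Zh(1)$, and let $\chi\colon G\to\Zh^\times$ denote the cyclotomic character, as well as its reductions. The Weil pairings on $T(E)$ and on $E[N]=T(E)/NT(E)$ then take values in $\Zh$ and $\Z/N$. A basis $P,Q$ is {\it symplectic} if $\langle P,Q\rangle=1$. We say that an elliptic curve $E/\Q_v$ {\it realizes} a homomorphism $r\colon G_v\to\GL_2(\Z/N)$ if $r$ gives the action of $G_v$ on $E[N]$ in some symplectic basis. Note that symplectic bases of $E[N]$ lift to symplectic bases of $T(E)$, and that they can be chosen independently for relatively prime moduli. The field {\it cut out} by a representation of $G$ is the fixed field of its kernel. For a number field $L$, we write $G_L=\Gal(\overline\Q/L)$.

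\section{Approximations of finite level: local examples and the statement of the inductive step}\label{S:approx}

We need three supplies of local elliptic curves. The first one accounts for the primes where new ramification appears.

\begin{example}\label{E:Tate}
Let $q$ be a prime, and let $E_z$ be the Tate curve with parameter $z\in\Q_q^\times$, where $v_q(z)>0$ (cf.\ \cite[Ch.~V]{Sil}). In a suitable symplectic basis, $G_q$ acts on $T(E_z)$ by $\mat{\chi}{\pm\kappa_z}{0}{1}$, where $\kappa_z$ is a Kummer cocycle of $z$ and the sign does not depend on $z$. Every class in $\Q_q^\times/(\Q_q^\times)^M$ contains elements of positive valuation, so Kummer theory yields the following for any $M\geq1$.

(a) If $z'/z$ is an $M$th power, then $E_z$ and $E_{z'}$ realize the same representations modulo $M$.

(b) Let $q\equiv1 \pmod M$. Then every homomorphism $G_q\to\GL_2(\Z/M)$ with values in a conjugate of the group $\mat{1}{*}{0}{1}$ is realized by some $E_z$. The trivial homomorphism is realized by $E_z$ whenever $z$ is an $M$th power.

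In (b) we use that the conjugates of $\mat{1}{*}{0}{1}$ under $\GL_2(\Z/M)$ and under $\SL_2(\Z/M)$ are the same.
\end{example}

The second supply will enable us to approximate local curves by global ones.

\begin{example}\label{E:fam}
Set $\{e_1,e_2,e_3,e_4\}=\{0,-\frac12,-1,-\frac13\}$, and for $t\neq e_i$ consider the curve
$$
\cE_t\colon\ y^2=x(x+\alpha^2)(x+\beta^2),\qquad \alpha=t,\quad\beta=2t+1.
$$
Its discriminant is $16\alpha^4\beta^4(\alpha^2-\beta^2)^2$, and up to isomorphism it depends only on the ratio $\alpha^2:\beta^2$.

(a) Every elliptic curve $E$ over a field $k$ of characteristic zero with $\Z/2\times\Z/4\subset E(k)$ is isomorphic to $\cE_t$ for some $t\in k$. Indeed, we can write $E$ as $y^2=x(x+a)(x+b)$ with $(0,0)\in2E(k)$, and then $a$ and $b$ are squares by $2$-descent. The ratio $t:(2t+1)$ takes every value except $1:2$, which can be replaced with $1:-2$.

(b) Let $p\geq5$ and $t\in\Q_p$. Scaling $\alpha,\beta$ to be relatively prime elements of $\Z_p$, we see that $\cE_t$ has good reduction unless $v_p(t-e_i)>0$ for some (necessarily unique) $i$. In the latter case the reduction is multiplicative, and the valuation of the minimal discriminant is a multiple of $v_p(t-e_i)$. The tangents at the node are defined over $\F_p(\sqrt{-1})$, so $\cE_t$ is a Tate curve if $p\equiv1\pmod4$.

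(c) For any place $v$ and any $M$, a representation modulo $M$ that is realized by $\cE_{t_v}$, where $t_v\in\Q_v$, is also realized by $\cE_t$ for all $t\in\Q_v$ close to $t_v$. Indeed, the symplectic isomorphisms $\cE_{t_v}[M]\to\cE_t[M]$ form a finite \'etale cover of the punctured $t$-line with a $\Q_v$-point above $t_v$, and the Implicit Function Theorem applies.
\end{example}

The third supply takes care of all large unramified primes. From now on, we fix a family $(x_p)$ as in Theorem \ref{T:A}.

\begin{lemma}\label{L:good}
For every $N\geq2$ there exists $B(N)\geq N$ with the following property. If $p>B(N)$ is a prime, then every unramified homomorphism $G_p\to\GL_2(\Z/N)$ with determinant $\chi$ is realized by an elliptic curve over $\Q_p$ with good reduction whose trace of Frobenius $a$ satisfies
\begin{equation}\label{E:angle}
a\neq0\quad\text{and}\quad |a/\sqrt p-x_p|<1/N.
\end{equation}
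\end{lemma}

\begin{proof}
Let $g$ be the image of Frobenius, so that $\det g\equiv p\pmod N$. Suppose that $\ell^n$, with $n\geq1$, exactly divides $N$. Lift $g \bmod \ell^n$ to $\mat{\alpha}{\beta}{\gamma}{\delta}\in\GL_2(\Z_\ell)$ with $v_\ell(\gamma)\leq n$. After rescaling the first row, we may assume that the determinant equals $p$. For any $t\in\ell^{2n}\Z_\ell$, the matrix
$$
\begin{pmatrix}\alpha&\beta+\alpha t/\gamma\\ \gamma&\delta+t\end{pmatrix}
$$
is another lift with determinant $p$. So, there is a residue class modulo $N^2$ such that for every integer $a$ in this class and every $\ell\mid N$, the $\ell$-component of $g$ has a lift $g_\ell\in\GL_2(\Z_\ell)$ with characteristic polynomial $X^2-aX+p$.

This class contains at least $\sqrt p/N^3-1$ integers $a$ with $|a|<2\sqrt p$ and $|a/\sqrt p-x_p|<1/N$. On the other hand, $\Q(\mu_N)$ has at most $N$ quadratic subfields, and an imaginary quadratic field has at most $12$ integers of norm $p$. So, if $p$ is large in terms of $N$, we can choose $a$ so that in addition $a\neq0$ and the field $k=\Q(\sqrt{a^2-4p})$ is not contained in $\Q(\mu_N)$.

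By Deuring's theorem (cf.\ \cite[Theorem~4.1]{Wat}), there is an elliptic curve $E/\F_p$ with trace $a$. Since $X^2-aX+p$ is separable, the action of Frobenius on $T_\ell(E)\otimes\Q_\ell$ is conjugate to $g_\ell$. Every Frobenius-stable lattice in this space is the Tate module of a curve related to $E$ by an $\F_p$-isogeny of $\ell$-power degree. So, after replacing $E$ with an isogenous curve, we may assume that Frobenius has matrix $g$ in some basis $P,Q$ of $E[N]$.

It remains to make the basis symplectic. Since $k\not\subset\Q(\mu_N)$, there exists a prime $s\nmid p(a^2-4p)$ that splits in $k$ and satisfies $s\cdot\langle P,Q\rangle\equiv1\pmod N$. Then Frobenius has an eigenline in $E[s]$, which gives an $\F_p$-isogeny $\varphi\colon E\to E'$ of degree $s$. The basis $\varphi(P),\varphi(Q)$ of $E'[N]$ is symplectic, and any lift of $E'$ to $\Z_p$ is as required.
\end{proof}

Our construction starts from the curve
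$$
E_0\colon\ y^2=x(x+9)(x+16).
$$
The group $E_0(\Q)$ contains $\Z/2\times\Z/4$. The minimal model $y^2+xy=x^3+6x^2+9x$ has discriminant $3^47^2$ and $c_4=193$, so $E_0$ is semistable of conductor $21$ and has no complex multiplication. Let $\rho_0\colon G\to\GL_2(\Zh)$ be the representation on $T(E_0)$ in a symplectic basis. By Serre's open image theorem \cite{Se2}, there is an integer $D$ such that $\rho_0(G)$ contains all matrices congruent to $1$ modulo $D$. We may assume that $84\mid D$ and that the prime divisors of $D$ form an initial segment of the sequence of primes. For a prime $\ell$, set
$$
d(\ell)=\max(1,v_\ell(D))\quad\text{and}\quad c(\ell)=2d(\ell)+1.
$$
By a {\it level} we will mean a multiple $N$ of $D$ whose prime divisors form an initial segment of the sequence of primes, and such that $v_\ell(N)>10c(\ell)$ for all $\ell\mid N$. Every level is divisible by $D^2$.

\begin{definition}\label{D:approx}
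An {\it approximation of level $N$} consists of a homomorphism $r\colon G\to\GL_2(\Z/N)$, a finite set $S$ of places of $\Q$, and elliptic curves $E_v/\Q_v$ for $v\in S$, such that
\begin{enumerate}
\item[(A1)] $\det r=\chi$, $r\equiv\rho_0\pmod{D^2}$, and $r(G)$ contains all matrices congruent to $1$ modulo $D$;
\item[(A2)] $S$ contains $\infty$, all primes $p\leq B(N)$, and all primes at which $r$ is ramified;
\item[(A3)] $E_v$ realizes $r|G_v$ for all $v\in S$, and is semistable if $v\neq\infty$.
\end{enumerate}
An approximation $(r',S',(E_v)_{v\in S'})$ whose level is a multiple of $N$ {\it extends} the given one if $S'\supset S$, the curves at the places of $S$ are the same, and each $p\in S'\setminus S$ is of one of the following types:
\begin{enumerate}
\item[(G)] $E_p$ has good reduction, and its trace of Frobenius satisfies (\ref{E:angle});
\item[(M)] $p\equiv1\pmod N$, and $E_p$ is a Tate curve.
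\end{enumerate}
\end{definition}

By (A2) and Lemma \ref{L:good}, any finite set of primes can be added to $S$ as primes of type (G), with $r$ unchanged. We will refer to this as {\it enlarging} $S$. The inductive step reads as follows.

\begin{thm}\label{T:1}
Let $(r,S,(E_v))$ be an approximation of level $N$.
\begin{enumerate}
\item[{\rm (a)}] Let $\ell$ be the smallest prime not dividing $N$, and let $M=\ell^{10c(\ell)+1}$. Then the approximation has an extension $(r',S',(E_v))$ of level $NM$ with $r'\equiv r\pmod N$.
\item[{\rm (b)}] Let $\ell$ be a prime dividing $N$. Then the approximation has an extension $(r',S',(E_v))$ of level $N\ell$ such that $r'\equiv r\pmod{N\ell^{-5c(\ell)}}$ and $S'\setminus S$ contains a prime of type {\rm (M)}.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{T:1}: adding a prime to the level}\label{S:new}

The analytic input is the following result. It is the case of linear polynomials over $\Q$ of \cite[Conjecture~9.1]{HW}, and is deduced in \cite[Theorem~9.14]{HW} from the main theorem of Matthiesen \cite{Mat}.

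\begin{prop}\label{P:HW}
Let $e_1,\ldots,e_k$ be distinct rational numbers, let $b_1,\ldots,b_k\in\Q^\times$, and let $L$ be a number field. Let $S$ be a finite set of places of $\Q$ that contains $\infty$, the primes ramified in $L$, and the primes at which some $b_i$ is not a unit. Suppose that for each $v\in S$ we are given $t_v\in\Q_v$ such that all the elements $(t_v-e_i)/b_i$ are norms from $(L\otimes\Q_v)^\times$. Then there exists $t\in\Q$, arbitrarily close to $t_v$ for all $v\in S$, such that every prime $q\notin S$ with $v_q(t-e_i)>0$ for some $i$ lies below a prime of $L$ of degree one.
\end{prop}

In general, the reciprocity law obstructs the existence of the elements $b_i$. The obstruction disappears if we tolerate a few extra primes with prescribed valuation. We return to the four numbers $e_i$ from Example \ref{E:fam}.

\begin{cor}\label{C:HW}
Let $L/\Q$ be a finite Galois extension, and let $M\geq1$ be prime to $[L:\Q]$. Let $S$ be a finite set of places that contains $\infty,2,3$ and the primes ramified in $L$, and assume that the primes above $S$ generate the class group of $L$. Given $t_v\in\Q_v\setminus\{e_1,\ldots,e_4\}$ for $v\in S$, there exists $t\in\Q$, arbitrarily close to all the $t_v$, with the following property: if $q\notin S$ and $v_q(t-e_i)>0$, then either $q$ splits completely in $L$ or $v_q(t-e_i)=M$.
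\end{cor}

\begin{proof}
Let $\sigma_i\in\Gal(L/\Q)^{\mathrm{ab}}$ be the Artin symbol of the idele with components $t_v-e_i$ for $v\in S$ and $1$ elsewhere. Since $M$ is prime to $[L:\Q]$, Chebotarev's theorem provides distinct primes $q_1,\ldots,q_4\notin S$ such that the Artin symbol of $q_i^M\in\Q_{q_i}^\times$ is $\sigma_i^{-1}$. Set $t_{q_i}=e_i+q_i^M$ and $S^*=S\cup\{q_1,\ldots,q_4\}$.

Let $\eta_i$ be the idele with components $t_v-e_i$ for $v\in S^*$ and $1$ elsewhere. For $j\neq i$, the element $t_{q_j}-e_i$ is a unit, so the Artin symbol of $\eta_i$ is trivial. Hence $\eta_i=b_i\cdot N_{L/\Q}(\omega_i)$ for some $b_i\in\Q^\times$ and some idele $\omega_i$ of $L$. By our assumption on the class group, we can multiply $\omega_i$ by an element of $L^\times$ so as to make it a unit outside $S$. Then $b_i$ is a unit outside $S^*$, and it remains to apply Proposition \ref{P:HW} to $S^*$.
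\end{proof}

Let now $r$, $\ell$ and $M$ be as in Theorem \ref{T:1}(a), and let $L$ be the field cut out by $r$. It contains $\mu_N$ because $\det r=\chi$. Since $\ell>7$ exceeds all prime divisors of $N$, it does not divide $|\GL_2(\Z/N)|$. In particular, $M$ is prime to $[L:\Q]$.

\begin{lemma}\label{L:disj}
We have $L\cap\Q(\mu_M)=\Q$.
\end{lemma}

\begin{proof}
For $p\geq5$, the groups $\SL_2(\Z/p^k)$ are perfect. For $d\geq1$ (with $d\geq2$ if $p=2$), the commutators of the group $1+p^d\mathrm{M}_2(\Z_p)$ topologically generate the congruence subgroup of $\SL_2(\Z_p)$ of level $p^{2d}$, as they generate it modulo its Frattini subgroup, which is the subgroup of level $p^{2d+1}$. So, by (A1), the commutator subgroup of $r(G)$ contains all elements of $\SL_2(\Z/N)$ congruent to $1$ modulo $D^2$. Since $\ell\nmid N$ and $E_0$ has good reduction at $\ell$, the image under $r$ of the inertia group at $\ell$ consists of such elements. Thus the maximal abelian subextension of $L/\Q$ is unramified at $\ell$, while $\Q(\mu_M)$ is totally ramified.
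\end{proof}

\noindent{\it Proof of Theorem {\rm\ref{T:1}(a)}.} First, we enlarge $S$ so that it contains all primes $p\leq B(NM)$ and the primes above $S$ generate the class group of $L$. Next, using Lemma \ref{L:disj}, we pick distinct primes $p_g\notin S$, one for each $g\in\GL_2(\Z/M)$, such that $p_g$ splits completely in $L$ and $p_g\equiv\det g\pmod M$. By Lemma \ref{L:good}, the unramified representation of $G_{p_g}$ that sends Frobenius to
$$
(1,g)\in\GL_2(\Z/N)\times\GL_2(\Z/M)=\GL_2(\Z/NM)
$$
is realized by a curve $E_{p_g}$ of type (G). We add these primes and curves to our approximation, and keep the notation $S$ for the resulting set.

Since $r\equiv\rho_0\pmod4$, the group $E_v(\Q_v)$ contains $\Z/2\times\Z/4$ for every $v\in S$. By Example \ref{E:fam}(a), we have $E_v\simeq\cE_{t_v}$ for some $t_v\in\Q_v$. Choose $t\in\Q$ close to the $t_v$ as in Corollary \ref{C:HW}. Let $s\colon G\to\GL_2(\Z/M)$ be the representation on $\cE_t[M]$ in a symplectic basis, and set
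$$
r'=(r,s)\colon G\to\GL_2(\Z/NM).
$$
By Example \ref{E:fam}(c), the curve $E_v$ realizes $r'|G_v$ for all $v\in S$. Looking at the primes $p_g$, we see that the subgroup $s(G_L)$ meets every conjugacy class of the finite group $\GL_2(\Z/M)$, and hence coincides with it. Thus $r'(G)=r(G)\times\GL_2(\Z/M)$, and $r'$ satisfies (A1).

Let $q\notin S$ be a prime at which $r'$ is ramified. Then $s$ is ramified at $q$, and since $\ell\in S$, the curve $\cE_t$ has bad reduction at $q$. By Example \ref{E:fam}(b), the reduction is multiplicative and $v_q(t-e_i)>0$ for some $i$. If this valuation were equal to $M$, then $M$ would divide the valuation of the minimal discriminant, and $s$ would be unramified at $q$. So, $q$ splits completely in $L$. It follows that $r|G_q$ is trivial and $q\equiv1\pmod N$. In particular, $\cE_t$ is isomorphic over $\Q_q$ to a Tate curve $E_z$.

Pick an integer $k>0$ with $k\equiv0\pmod N$ and $k\equiv1\pmod M$. By Example \ref{E:Tate}, the Tate curve with parameter $z^k$ realizes both $r|G_q$ and $s|G_q$, hence also $r'|G_q$. We take this curve for $E_q$, and obtain $S'$ by adding all such primes $q$ to $S$ as primes of type (M). \hfill$\Box$

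\section{Cohomology classes with prescribed local behavior}\label{S:coh}

In this section, $\ell$ is an arbitrary prime, $A=\Z/\ell^m$, and $L/\Q$ is a finite Galois extension containing $\mu_{\ell^m}$. We let $\Gamma$ denote its Galois group and $\varepsilon\colon\Gamma\to A^\times$ the cyclotomic character. Let $V$ be an $A[\Gamma]$-module that is free of finite rank over $A$, let $y\in V$, and let $c\geq1$ be an integer. We make two assumptions:
\begin{enumerate}
\item[(H1)] $\Gamma$ has a central element $\tau$ that acts trivially on $V$ and satisfies $\ell^c\in(\varepsilon(\tau)-1)A$;
\item[(H2)] $A[\Gamma]y\supset\ell^cV$.
\end{enumerate}
Note that a class in $H^1(G,V)$ restricts to a homomorphism $G_L\to V$, and hence to a homomorphism $G_q\to V$ for every prime $q$ that splits completely in $L$.

\begin{prop}\label{P:coh}
{\rm (i)} The kernel of $H^2(G,V)\to\prod_vH^2(G_v,V)$ is annihilated by $\ell^c$.

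{\rm (ii)} Let $S$ be a finite set of places that contains $\infty$, $\ell$ and the primes ramified in $L$, and let $z_v\in H^1(G_v,V)$ for $v\in S$. Then there exist a class $h\in H^1(G,V)$ and two primes $q,q'\notin S$ that split completely in $L$, such that
\begin{itemize}
\item $h|G_v=\ell^{4c}z_v$ for all $v\in S$;
\item $h$ is unramified outside $S\cup\{q,q'\}$;
\item each of $h(G_q)$ and $h(G_{q'})$ is contained in $A\gamma y$ for some $\gamma\in\Gamma$.
\end{itemize}
\end{prop}

What matters for us is that the exponents depend only on $c$, and not on $m$, $L$ or $S$.

Set $V^*=\Hom(V,\mu_{\ell^m})$ and $u=\varepsilon(\tau)$. The element $\tau$ acts on $V^*$ as multiplication by $u$, and being central, it acts trivially on the cohomology of $\Gamma$. So, (H1) implies that
\begin{equation}\label{E:Sah}
\ell^c\cdot H^1(\Gamma,V^*)=0.
\end{equation}
By Poitou--Tate duality (cf.\ \cite[Ch.~VIII, \S6]{NSW}), the kernel in (i) is dual to the group of everywhere locally trivial classes in $H^1(G,V^*)$. By Chebotarev's theorem, such a class vanishes on $G_L$, hence comes from $H^1(\Gamma,V^*)$. Thus, (i) follows from (\ref{E:Sah}). For (ii) we need two lemmas.

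\begin{lemma}\label{L:PT}
There exist a finite set $Q$ of primes outside $S$ that split completely in $L$, and a class $h_0\in H^1(G,V)$ unramified outside $S\cup Q$, such that $h_0|G_v=\ell^cz_v$ for all $v\in S$.
\end{lemma}

\begin{proof}
There are only finitely many classes $\phi\in H^1(G,V^*)$ unramified outside $S$. For each of them with $\phi|G_L\neq0$, pick a prime $p\notin S$ that splits completely in $L$ and satisfies $\phi|G_p\neq0$. Let $Q$ be the set of these primes, and let $W$ be the group of classes in $H^1(G,V^*)$ unramified outside $S\cup Q$. A class in $W$ that vanishes at all $p\in Q$ is unramified outside $S$, hence vanishes on $G_L$, and so is annihilated by $\ell^c$ in view of (\ref{E:Sah}). It follows that the functional
$$
W\to\Q/\Z,\qquad\phi\mapsto\sum_{v\in S}\langle\ell^cz_v,\phi|G_v\rangle,
$$
factors through the image of $W$ in $\bigoplus_{p\in Q}H^1(G_p,V^*)$. By local duality, the family $(\ell^cz_v)_{v\in S}$ can be completed to an element of $\bigoplus_{v\in S\cup Q}H^1(G_v,V)$ orthogonal to $W$. By the Poitou--Tate exact sequence, this element comes from a global class unramified outside $S\cup Q$.
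\end{proof}

We view the elements of $A[\Gamma]$ as functions $b\colon\Gamma\to A$, and define linear maps $\Phi,\Psi\colon A[\Gamma]\to V$ by
$$
\Phi(b)=\sum_{\gamma\in\Gamma}b(\gamma)\,\varepsilon(\gamma)^{-1}\gamma y,\qquad
\Psi(b)=\sum_{\gamma\in\Gamma}b(\gamma)\,\gamma^{-1}y.
$$

\begin{lemma}\label{L:PhiPsi}
The image of $(\Phi,\Psi)\colon A[\Gamma]\to V\times V$ contains $\ell^{2c}V\times\ell^{2c}V$.
\end{lemma}

\begin{proof}
Each of $\Phi$ and $\Psi$ has image $A[\Gamma]y\supset\ell^cV$. Furthermore, $\Phi(b\tau)=u^{-1}\Phi(b)$ and $\Psi(b\tau)=\Psi(b)$. So, the elements $b(1-\tau)$ and $b(\tau-u^{-1})$ are sent to $((1-u^{-1})\Phi(b),0)$ and $(0,(1-u^{-1})\Psi(b))$ respectively, and our claim follows from (H1).
\end{proof}

\noindent{\it Proof of Proposition {\rm\ref{P:coh}(ii)}.} Let $Q$ and $h_0$ be as in Lemma \ref{L:PT}, and set $h_1=\ell^ch_0$ and $\lambda=\ell^{2c}$. Note that $\lambda-1\in A^\times$. We will remove the ramification at $Q$ with the help of corestrictions of Kummer characters.

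\vskip3pt

{\it Step {\rm1}. The correcting classes.} We identify $\mu_{\ell^m}$ with $A$. For $\alpha\in L^\times$, let $\kappa_\alpha\colon G_L\to A$ be the corresponding Kummer character, and let $\theta(\alpha)\in H^1(G,V)$ be the corestriction of the homomorphism $\kappa_\alpha\cdot y\colon G_L\to V$. Since $\kappa_\alpha(\gamma^{-1}\sigma\gamma)=\varepsilon(\gamma)^{-1}\kappa_{\gamma\alpha}(\sigma)$, we have
\begin{equation}\label{E:cor}
\theta(\alpha)|G_L=\sum_{\gamma\in\Gamma}\kappa_{\gamma\alpha}\cdot\varepsilon(\gamma)^{-1}\gamma y.
\end{equation}
Let $T$ be the set of places of $L$ above $S\cup Q$. We choose a class $\xi_w\in L_w^\times/(L_w^\times)^{\ell^m}$ for each $w\in T$ as follows. Above $S$, we take $\xi_w=1$. Let $p\in Q$, and let $\mathfrak{p}$ be the prime of $L$ determined by the embedding $\overline\Q\hookrightarrow\overline\Q_p$. Since $V$ is free over $A$, (H2) enables us to write
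$$
-h_1|G_p=\sum_{\gamma\in\Gamma}\psi_\gamma\cdot\varepsilon(\gamma)^{-1}\gamma y\quad\text{with}\quad\psi_\gamma\in\Hom(G_p,A).
$$
The primes $w=\gamma^{-1}\mathfrak p$ are pairwise distinct, and we choose $\xi_w$ so that $\gamma\xi_w$ has Kummer character $\psi_\gamma$. Call $\alpha\in L^\times$ {\it adapted} if it lies in the class $\xi_w$ for all $w\in T$. The double coset formula for the corestriction and (\ref{E:cor}) show that for every adapted $\alpha$,
\begin{equation}\label{E:adapted}
\theta(\alpha)|G_v=0\ \text{ for } v\in S,\qquad \theta(\alpha)|G_p=-h_1|G_p\ \text{ for }p\in Q.
\end{equation}

\vskip3pt

{\it Step {\rm2}. A sequence of primes.} We will use Dirichlet's theorem in the following form. Let $T'\supset T$ be a finite set of places of $L$, and suppose that a class in $L_w^\times/(L_w^\times)^{\ell^m}$ is given for each $w\in T'$. Then there exists $\pi\in L^\times$ lying in these classes whose divisor outside $T'$ is a single prime, which is unramified and of degree one over $\Q$. This follows by applying Chebotarev's theorem to the class field of the group $L^\times\cdot\prod_{w\in T'}(L_w^\times)^{\ell^m}\prod_{w\notin T'}\mathcal{O}_w^\times$.

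For a prime $\fq\notin T$ and $\alpha\in L^\times$ that is a unit at $\fq$, we let $(\alpha/\fq)=\kappa_\alpha(\mathrm{Fr}_\fq)\in A$ denote the power residue symbol. It takes all values in $A$ on the units at $\fq$, and satisfies $(\gamma\alpha/\gamma\fq)=\varepsilon(\gamma)(\alpha/\fq)$.

We construct inductively adapted elements $\pi_1,\pi_2,\ldots$ such that the divisor of $\pi_i$ outside $T$ is a single prime $\fq_i$, and the rational primes $q_i$ below the $\fq_i$ are pairwise distinct and split completely in $L$. To these we attach the elements $f_i=h_1(\mathrm{Fr}_{\fq_i})\in V$ and $a_{ij}\in A[\Gamma]$, where
$$
a_{ij}(\gamma)=(\gamma\pi_j/\fq_i)\ \text{ if } i\neq j\text{ or }\gamma\neq1,\qquad a_{ii}(1)=0.
$$
Once $\pi_i$ has been constructed, we set $w_i=f_i+\Phi(a_{ii})$, and use Lemma \ref{L:PhiPsi} to pick $b_i\in A[\Gamma]$ with
\begin{equation}\label{E:b}
(\lambda-1)\Phi(b_i)=-\lambda w_i\quad\text{and}\quad\Psi(b_i)=-\lambda w_i.
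\end{equation}
When constructing $\pi_j$, we require that
\begin{equation}\label{E:aij}
a_{ij}=a_{ii}+b_i\quad\text{for all } i<j.
\end{equation}
Since $a_{ij}(\gamma)=\varepsilon(\gamma)(\pi_j/\gamma^{-1}\fq_i)$, this amounts to prescribing unit classes for $\pi_j$ at the primes above $q_1,\ldots,q_{j-1}$. We add these primes to $T'$ and apply Dirichlet's theorem, using at these primes the subgroups $(\mathcal O_w^\times)^{\ell^m}$ in place of $(L_w^\times)^{\ell^m}$, so that $\pi_j$ is a unit there.

\vskip3pt

{\it Step {\rm3}. Reciprocity.} Since $V$ and $A[\Gamma]$ are finite, there exist $i<j$ such that $f_i=f_j$ and $a_{ii}=a_{jj}$. Let $\gamma\neq1$ and $k\in\{i,j\}$. Outside $T$, the elements $\pi_i$ and $\gamma\pi_k$ have as divisors the distinct primes $\fq_i$ and $\gamma\fq_k$. So, Hilbert's reciprocity law shows that the difference
$$
(\gamma\pi_k/\fq_i)-(\pi_i/\gamma\fq_k)=a_{ik}(\gamma)-\varepsilon(\gamma)\,a_{ki}(\gamma^{-1})
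$$
equals, up to a fixed sign, the sum of the Hilbert symbols $(\pi_i,\gamma\pi_k)_w$ over $w\in T$. This sum is the same for $k=i$ and $k=j$, because both $\pi_i$ and $\pi_j$ are adapted. Comparing the two cases and using (\ref{E:aij}), we obtain
$$
(a_{ji}-a_{ii})(\gamma^{-1})=\varepsilon(\gamma)^{-1}b_i(\gamma)\quad\text{for all }\gamma\neq1,
$$
and therefore
\begin{equation}\label{E:aji}
\Phi(a_{ji})\equiv\Phi(a_{ii})+\Psi(b_i)\pmod{Ay}.
\end{equation}

\vskip3pt

{\it Step {\rm4}. Conclusion.} We set $q=q_i$, $q'=q_j$ and
$$
h=\lambda h_1+\theta(\pi_i)+(\lambda-1)\,\theta(\pi_j).
$$
By (\ref{E:adapted}), we have $h|G_v=\ell^{4c}z_v$ for $v\in S$ and $h|G_p=0$ for $p\in Q$. The inertia groups at primes outside $S$ lie in $G_L$, so (\ref{E:cor}) implies that $h$ is unramified outside $S\cup\{q,q'\}$.

Now consider the homomorphism $\bar h\colon G_L\to V/Ay$ induced by $h$. The only term of $h|G_L$ that ramifies at $\fq_i$ is $\kappa_{\pi_i}\cdot y$, and similarly for $\fq_j$. So, $\bar h$ is unramified at both primes. Using (\ref{E:b}), (\ref{E:aij}) and (\ref{E:aji}), we find that in $V/Ay$,
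\begin{align*}
\bar h(\mathrm{Fr}_{\fq_i})&=\lambda f_i+\Phi(a_{ii})+(\lambda-1)\Phi(a_{ij})=\lambda w_i+(\lambda-1)\Phi(b_i)=0,\\
\bar h(\mathrm{Fr}_{\fq_j})&=\lambda f_j+\Phi(a_{ji})+(\lambda-1)\Phi(a_{jj})=\lambda w_i+\Psi(b_i)=0.
\end{align*}
Thus, $h$ maps the decomposition groups at $\fq_i$ and $\fq_j$ into $Ay$. These groups are conjugate in $G$ to $G_q$ and $G_{q'}$, and $h|G_L$ is $G$-equivariant, so the last requirement holds as well. \hfill$\Box$

\section{Proof of Theorem \ref{T:1}: raising an exponent}\label{S:lift}

Let $(r,S,(E_v))$ be an approximation of level $N=N'\ell^n$, where $\ell\nmid N'$ and $n\geq1$. We write $d=d(\ell)$ and $c=c(\ell)$, and set $m=5c+1$. Since $n\geq10c+1$, we have
\begin{equation}\label{E:ineq}
m\leq n-5c.
\end{equation}
Let $A=\Z/\ell^m$, let $V$ be the module of $2\times2$ matrices over $A$ with trace zero, on which $G$ acts by conjugation through $r$, and let $y=\mat{0}{1}{0}{0}$. For any $k\geq m$, the map $X\mapsto1+\ell^kX$ identifies $V$ with the kernel of $\SL_2(\Z/\ell^{k+m})\to\SL_2(\Z/\ell^k)$. In view of (\ref{E:ineq}), we can use this for $k=n$, $n-c$ and $n-5c$. Decreasing $k$ multiplies $X$ by the corresponding power of $\ell$, and this is how we will absorb the factors $\ell^c$ and $\ell^{4c}$ in Proposition \ref{P:coh}.

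\begin{lemma}\label{L:image}
Let $k\geq n-5c$, and let $s\colon G\to\GL_2(\Z/N'\ell^k)$ be a homomorphism with determinant $\chi$ that is congruent to $r$ modulo $N'\ell^{n-5c}$. Then $s$ satisfies {\rm(A1)}. Furthermore, the field cut out by $s$, together with $V$, $y$ and $c$, satisfies the assumptions of \S{\rm\ref{S:coh}}.
\end{lemma}

\begin{proof}
Set $j=n-5c$, so that $j>2d+1$. Then $s\equiv r\equiv\rho_0\pmod{D^2}$. Let $U_i\subset\GL_2(\Z/N'\ell^k)$ be the kernel of reduction modulo $N'\ell^i$. Since $r$ satisfies (A1), the group $s(G)\cap U_{j-1}$ maps onto $U_{j-1}/U_j$. As $j-1\geq2$, the subgroup $U_j$ is the Frattini subgroup of the $\ell$-group $U_{j-1}$. So, $s(G)\supset U_{j-1}$, and (A1) for $s$ follows from (A1) for $r$.

By (\ref{E:ineq}), the field cut out by $s$ contains $\mu_{\ell^m}$, and the action on $V$ factors through its Galois group $\Gamma=s(G)$. By (A1), $\Gamma$ contains all matrices that are congruent to $1$ modulo $N'\ell^d$. Take for $\tau$ the one whose $\ell$-component is the scalar $1+\ell^d$. Then $\varepsilon(\tau)-1=\ell^d(2+\ell^d)$ has valuation at most $d+1\leq c$ (recall that $d\geq2$ if $\ell=2$), which gives (H1). Next, conjugating $y$ by $\mat{1}{0}{t}{1}$ with $t=\pm\ell^d$, we obtain the matrices $\mat{-t}{1}{-t^2}{t}$. Together with $y$, they span a submodule containing $2\ell^{2d}V\supset\ell^cV$, which gives (H2).
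\end{proof}

\noindent{\it Proof of Theorem {\rm\ref{T:1}(b)}.} Only the $\ell$-component $\varrho\colon G\to\GL_2(\Z/\ell^n)$ of $r$ will be modified.

First, we construct a representation of higher level, with no control over its local behavior. Choose a continuous map $s\colon G\to\GL_2(\Z/\ell^{n+m})$ that lifts $\varrho$ and has determinant $\chi$. The equation
$$
s(\sigma)s(\sigma')=(1+\ell^n\,o(\sigma,\sigma'))\,s(\sigma\sigma')
$$
defines a $2$-cocycle $o$ with values in $V$. Its class vanishes on $G_v$ provided that $\varrho|G_v$ lifts to a homomorphism modulo $\ell^{n+m}$ with determinant $\chi$. For $v\in S$, such a lift is furnished by $E_v$. For $v\notin S$, both $\varrho$ and $\chi\bmod\ell^{n+m}$ are unramified, and it is enough to lift the image of Frobenius. By Lemma \ref{L:image} applied to $r$, and Proposition \ref{P:coh}(i), there is a cochain $f\colon G\to V$ such that
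$$
\ell^c\,o(\sigma,\sigma')=f(\sigma)+\sigma f(\sigma')-f(\sigma\sigma').
$$
It follows that
$$
\tilde\varrho:=(1-\ell^{n-c}f)\,s\ \bmod\ell^{n-c+m}
$$
is a homomorphism. It has determinant $\chi$ and is congruent to $\varrho$ modulo $\ell^{n-c}$.

Let $L$ be the field cut out by $\tilde r=(r\bmod N',\tilde\varrho)$. We enlarge $S$ in the given approximation so that it contains all primes ramified in $L$ and all primes $p\leq B(N\ell)$. For $v\in S$, take a symplectic basis of $E_v[\ell^n]$ in which $G_v$ acts by $\varrho$, and lift it to a symplectic basis of $E_v[\ell^{n-c+m}]$. The resulting representation $\varrho_v$ of $G_v$ has determinant $\chi$ and is congruent to $\tilde\varrho$ modulo $\ell^{n-c}$. So,
\begin{equation}\label{E:zv}
\varrho_v=(1+\ell^{n-c}z_v)\,\tilde\varrho|G_v
\end{equation}
for some $1$-cocycle $z_v\colon G_v\to V$. By Lemma \ref{L:image}, Proposition \ref{P:coh}(ii) applies to $L$ and the classes of the $z_v$. Let $q,q'$ be the primes it provides, and let $h$ be a cocycle representing the resulting class. Since $n-5c+m=n+1$, the formulas
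$$
\varrho'=(1+\ell^{n-5c}h)\,\tilde\varrho\ \bmod\ell^{n+1},\qquad r'=(r\bmod N',\varrho')
$$
define a homomorphism $r'\colon G\to\GL_2(\Z/N\ell)$. It has determinant $\chi$ and is congruent to $r$ modulo $N\ell^{-5c}$, so it satisfies (A1) by Lemma \ref{L:image}. It is unramified outside $S'=S\cup\{q,q'\}$.

It remains to verify (A3). Let $v\in S$. The cocycles $h|G_v$ and $\ell^{4c}z_v$ differ by a coboundary. Hence $\varrho'|G_v$ is conjugate, by a matrix $1+\ell^{n-5c}X\in\SL_2(\Z/\ell^{n+1})$ with $X\in V$, to
$$
(1+\ell^{n-5c}\cdot\ell^{4c}z_v)\,\tilde\varrho|G_v\ \bmod\ell^{n+1}.
$$
By (\ref{E:zv}), this is $\varrho_v\bmod\ell^{n+1}$. So, $E_v$ realizes $r'|G_v$.

Since $q$ splits completely in $L$, the representation $\tilde r$ is trivial on $G_q$, and in particular $q\equiv1\pmod{N\ell}$. The inclusion $h(G_q)\subset A\gamma y$ then means that $r'(G_q)$ lies in a conjugate of the group $\mat{1}{*}{0}{1}$. By Example \ref{E:Tate}(b), the representation $r'|G_q$ is realized by a Tate curve, which we take for $E_q$. The same applies to $q'$. Thus, $q$ and $q'$ are primes of type (M), and we have obtained the required extension. \hfill$\Box$

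\section{The proof of Theorem \ref{T:A}}\label{S:A}

\subsection{Passage to the limit.} Pick any level $N_1$, and let $S_1$ consist of $\infty$ and all primes $p\leq B(N_1)$. Taking $r_1=\rho_0\bmod N_1$ and $E_v=E_0\times_\Q\Q_v$ for $v\in S_1$, we obtain an approximation of level $N_1$. Given the approximation $(r_k,S_k,(E_v))$ of level $N_k$, we construct the next one by applying Theorem \ref{T:1}(a) once, and then Theorem \ref{T:1}(b) once for each prime dividing the level.

Every positive integer divides $N_k$ for all large $k$. Since $B(N_k)\geq N_k$, every place $v$ belongs to some $S_k$, and from that point on the curve $E_v$ does not change. Furthermore, the loss $5c(\ell)$ in Theorem \ref{T:1}(b) does not depend on the level. So, for each $M$, the reduction $r_k\bmod M$ is independent of $k$ for large $k$. These reductions define a continuous homomorphism
$$
\rho\colon G\to\GL_2(\Zh).
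$$
The image of $\rho$ is closed, so by (A1) it contains all matrices congruent to $1$ modulo $D$. In particular, it is open.

Fix a place $v$. By (A3), for each $M$ the finite set of symplectic bases of $E_v[M]$ in which $G_v$ acts by $\rho\bmod M$ is nonempty. The inverse limit of these sets is therefore nonempty, proving that $\rho$ is locally elliptic. All the curves $E_p$ are semistable.

The set $\Sigma(\rho)$ consists of $3$, $7$ and the primes of type (M). It is infinite, since every application of Theorem \ref{T:1}(b) adds a new prime of this type. For each $k$, all its elements outside $S_k$ are congruent to $1$ modulo $N_k$, so it has density zero. Finally, every prime $p\notin S_k\cup\Sigma(\rho)$ was added as a prime of type (G) at a level divisible by $N_k$. So, $a_p(\rho)\neq0$ and $|a_p(\rho)/\sqrt p-x_p|<1/N_k$. This proves Theorem \ref{T:A}. \hfill$\Box$

\subsection{Proof of Corollary \ref{C:1}.} Let $\rho_\ell$ be the $\ell$-adic component of $\rho$, and let $\varrho_\ell$ be the restriction of $\mathrm{Sym}^{n-1}\rho_\ell$ to $G_K$. Since $\rho_\ell(G_K)$ is open in $\GL_2(\Q_\ell)$, the representation $\varrho_\ell$ is absolutely irreducible. At a place $w$ above $p$, it is the symmetric power of the $\ell$-adic Tate module of the semistable curve $E_p\times_{\Q_p}K_w$, which does not depend on $\ell$. So, (i) and (ii) follow from the corresponding standard properties of elliptic curves with good or multiplicative reduction. If $p\in\Sigma(\rho)$ and $\ell\neq p$, then the inertia group at $w$ acts on $T_\ell(E_p)$ through an infinite unipotent group, so $\varrho_\ell$ is ramified at $w$. For $\ell=p$, it is ramified because of its Hodge--Tate weights. This proves (iii). \hfill$\Box$

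\subsection{Proof of Corollary \ref{C:2}.} For the first assertion, apply Theorem \ref{T:A} to a sequence $(x_p)$ that is equidistributed with respect to the given measure. For the second, take $x_p=1/2$ for all $p$. As $s\to3/2+$ along the real axis, we have
$$
\log L(\rho,s)=\sum_{p\notin\Sigma(\rho)}a_p(\rho)\,p^{-s}+O(1)=\Big(\frac12+o(1)\Big)\log\frac1{s-3/2},
$$
since $\Sigma(\rho)$ has density zero. For a nonzero function meromorphic at $s=3/2$, the coefficient $1/2$ would have to be an integer. \hfill$\Box$

\section{The proof of Theorem \ref{T:B}}\label{S:B}

\subsection{Modular curves.} Let $V_N$ denote the group $(\Z/N)^2$ with the determinant form and the action of $G$ through $\rho$. Since $\det\rho=\chi$, for $N\geq3$ there is a geometrically connected curve $Y_\rho(N)$ over $\Q$ which is a fine moduli space for pairs $(E,\iota)$, where $E$ is an elliptic curve and $\iota\colon V_N\to E[N]$ is a symplectic isomorphism of group schemes. By definition, $X_\rho(N)$ is its smooth compactification. The isomorphism $\Zh^2\to T(E_v)$ in Definition \ref{D:le} gives a compatible family of $\Q_v$-points of the curves $Y_\rho(N)$, which proves the first assertion of (i).

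Fix a prime $\ell\geq7$ for which $\rho\bmod\ell$ is surjective. Every cusp of $X_\rho(\ell)$ determines a line in $V_\ell$, namely the one fixed by the local monodromy, and this assignment is $G$-equivariant. So, $X_\rho(\ell)$ has no rational cusps. It has genus at least $3$, hence only finitely many rational points by Faltings' theorem \cite{Fal}. It follows that for every multiple $N$ of $\ell$, the set $X_\rho(N)(\Q)=Y_\rho(N)(\Q)$ is finite. If all these sets were nonempty, then so would be their inverse limit. An element of this limit is an elliptic curve $E/\Q$ together with an isomorphism between $\rho$ and $T(E)$. This is impossible since $\Sigma(\rho)$ is infinite. Thus $X_\rho(N)(\Q)=\varnothing$ for some $N$, and hence for all its multiples.

\subsection{Siegel modular varieties.} Note that $K$ contains $\mu_n$, so that $\mathcal{A}_{g,n}$ is a geometrically connected fine moduli space over $K$. The topological fundamental group of $\mathcal A_{g,n}(\mathbb C)$ is the congruence subgroup of $\mathrm{Sp}_{2g}(\Z)$ of level $n$. Since $g\geq2$, the congruence subgroup property \cite{BMS} identifies its profinite completion with the congruence subgroup of $\mathrm{Sp}_{2g}(\Zh)$ of level $n$. Consequently, the Tate module of the universal abelian scheme gives an isomorphism
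$$
\pi_1(\mathcal{A}_{g,n}/K)\simeq\{(\gamma,\sigma)\in\mathrm{GSp}_{2g}(\Zh)\times G_K\ \mid\ \gamma\equiv1\ (\mathrm{mod}\ n),\ \nu(\gamma)=\chi(\sigma)\},
$$
where $\nu$ is the similitude character (cf.\ \cite[\S3]{PVZ}). Under this isomorphism, the section attached to a point is the representation on the Tate module of the corresponding abelian variety, written in a symplectic basis that lifts the level structure. The same description applies over every completion of $K$.

Consider the section $\sigma\mapsto(\rho(\sigma)^{\oplus g},\sigma)$. Let $w$ be a place of $K$ above $v$. Over $K_w$, this section comes from the abelian variety $E_v^g$ with the product polarization and the level structure given by Definition \ref{D:le}. This level structure is $K_w$-rational because $\rho|G_K$ is trivial modulo $n$. On the other hand, each $\ell$-adic component of $\rho^{\oplus g}|G_K$ is ramified at infinitely many places, while an abelian variety over $K$ has good reduction almost everywhere. So, the section does not come from a $K$-point. \hfill$\Box$

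\begin{remark}
Theorem \ref{T:B}(i) does not contradict the section conjecture for curves. The congruence subgroup property fails for $\SL_2(\Z)$, so the curves $Y_\rho(N)$ account for only a small part of the finite \'etale covers of a modular curve. What the theorem shows is that descent along the congruence covers alone, which is effective for integral points by \cite{HV}, does not detect the absence of rational points.
\end{remark}

\end{document}
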